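\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\td}{\tau_\partial}
\newcommand{\qsd}{\nu_{QSD}}
\newcommand{\Em}{\textup{(E$^-$)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{exa}{Example}

\title{Optimal Harnack conditions for quasi-stationarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The criterion of Champagnat and Villemonais for convergence to a quasi-stationary distribution requires that the largest ratio $H_n$ between the probabilities of surviving up to time $n$ from two points of a small set be bounded in $n$. We show that $\sum_n 1/H_n=\infty$ is enough, and that the convergence in weighted total variation then has rate $\exp(-\kappa\sum_{k\leq n}1/H_k)$. The series test is optimal, and so is the rate up to the value of $\kappa$. We also show that a bound on $H_n$ over a finite time window, or the condition $H_n=o(n)$, forces $H_n$ to be bounded. Conversely, the other hypotheses of the criterion are necessary for a convergence estimate of this type at any rate, and all its hypotheses are necessary when the rate is $o(1/n)$, which answers a question of the same authors. Finally, we determine the whole domain of attraction of the limit.
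\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Let $(X_n,n\in\ZZ_+)$ be a Markov chain on $E\cup\{\partial\}$, where $E$ is an arbitrary measurable space and $\partial\notin E$ is an absorbing point, reached at time $\td$. We set $P_nf(x)=\EE_x(f(X_n)\one_{n<\td})$. For a finite positive measure $\mu$ on $E$, we write $|\mu|=\mu(E)$ and, when $\mu P_n\neq0$,
\[
\Phi_n(\mu)=\frac{\mu P_n}{|\mu P_n|}.
\]
If $|\mu|=1$, this is the law of $X_n$ under $\PP_\mu$ given $n<\td$. A \emph{quasi-stationary distribution} is a fixed point $\pi$ of $\Phi_1$, and its decay parameter is $\theta_0=|\pi P_1|$. This paper is about estimates of the form
\begin{equation}
\label{eq:conv}
\left\|\Phi_n(\mu)-\qsd\right\|_{TV(\varphi_1)}\leq\varepsilon_n\,\frac{\mu(\varphi_1)}{\mu(\varphi_2)},\quad\forall n\geq0,
\end{equation}
where $\varphi_1\geq1$, $0\leq\varphi_2\leq1$ and $\|m\|_{TV(\varphi_1)}=\sup_{|f|\leq\varphi_1}|m(f)|$. They are always meant to hold for every probability measure $\mu$ with $\mu(\varphi_1)<\infty$ and $\mu(\varphi_2)>0$.

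Champagnat and Villemonais~\cite[Theorem~2.1]{CV23} proved~\eqref{eq:conv} with $\varepsilon_n=C\alpha^n$, $\alpha<1$, under a four-part Assumption~(E). Three parts are versions of the hypotheses of Harris' theorem: a minorization on a set $K$, a pair of Lyapunov inequalities, and aperiodicity. The remaining one, the local Harnack inequality~(E3), asks for the boundedness of the sequence
\begin{equation}
\label{eq:H}
H_n=\frac{\sup_{x\in K}\PP_x(n<\td)}{\inf_{x\in K}\PP_x(n<\td)}.
\end{equation}
A bound of this kind, uniform in time, is also assumed in~\cite{FKM96,CV16,Vel22} and in the criteria for unbounded semigroups of~\cite{BCGM22,CV20}. It is the one hypothesis that bears on the long-time behavior of the process, and it is often the hardest to check. The usual ways to obtain it, or to bypass it through quasi-compactness, compare or dominate the transition laws themselves~\cite{CV23,CG20,Vel23,Vil25}.

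Our first goal is to determine how much of~(E3) is needed. Under the three other hypotheses, we show that
\[
\sum_{n\geq1}\frac1{H_n}=\infty\quad\Longrightarrow\quad\eqref{eq:conv}\text{ holds with }\varepsilon_n=C\exp\Big(-\kappa\sum_{k=1}^n\frac1{H_k}\Big),
\]
where $C$ and $\kappa$ do not depend on $(H_n)$. No weaker growth condition suffices: for every non-decreasing $(h_n)$ with $\sum1/h_n<\infty$, there is an irreducible chain satisfying the three other hypotheses, with $H_n=O(h_n)$ and no quasi-stationary distribution. The criterion covers polynomial rates and some processes that are not $R$-positive, which are outside the scope of the results cited above. Such behaviors were known for the house of cards model~\cite{Kin78,CG22}, through its explicit form. We also show that~(E3) can be checked in finite time: if $H_n\leq h$ up to a time proportional to $h$, then $(H_n)$ is bounded.

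Our second goal is the converse. It is proved in~\cite{BCGM22,CV20} that conditions of type~(E) characterize the exponential convergence of the normalized semigroup $\theta_0^{-n}P_n$. Whether they are necessary for the estimate~\eqref{eq:conv} on conditional laws is stated as an open problem in~\cite[Section~2]{CV20}. We prove that~\eqref{eq:conv} with any $\varepsilon_n\to0$ implies the three hypotheses other than~(E3), and that it also implies~(E3) if $\varepsilon_n=o(1/n)$. The threshold $1/n$ is sharp.

Our third goal is the domain of attraction of $\qsd$. A subset of it, defined by a moment condition, is given in~\cite[Corollary~2.5]{CV23}, and finer descriptions have been obtained for particular models (see e.g.~\cite{RVJ68,MPSM98,Li26,Pol26}). We give a necessary and sufficient condition on the initial law: the process conditioned to be alive at time $n$ must have visited $K$ with probability tending to $1$.

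The proofs rest on a cone of measures on which the local minorization becomes a global one. Several ingredients come from earlier work. The invariance of the cone is~\cite[Lemma~9.6]{CV23}. Coupling with weights that depend on a terminal time is the method of~\cite{CV16}. It is extended in~\cite{BCG20} to time-dependent coefficients, each of which must still control survival at all later times. The repeated removal of a common part, the remainder being kept in a fixed class of measures, is used in~\cite{Vel22}. Our renewal equation is that of the splitting technique~\cite{Num84}.

The results are stated in Section~\ref{sec:main}. Section~\ref{sec:examples} contains an application and the examples showing optimality. Sections~\ref{sec:proof} and~\ref{sec:other} contain the proofs.

\section{Main Results}
\label{sec:main}

We work under Assumption~(E) of~\cite{CV23} with~(E3) removed, and we keep the labels used there.

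\medskip\noindent\textbf{Assumption \Em.} We are given a measurable set $K\subset E$, a probability measure $\nu$ with $\nu(K)=1$, measurable functions $\varphi_1:E\to[1,\infty)$ and $\varphi_2:E\to[0,1]$, an integer $n_1\geq1$ and positive constants $c_1,c_2$ and $\theta_1<\theta_2$ with the following properties.
\begin{itemize}
\item[(E1)] $\delta_xP_{n_1}\geq c_1\nu$ for every $x\in K$.
\item[(E2)] $\sup_K\varphi_1<\infty$, $\inf_K\varphi_2>0$ and, on $E$,
\[
P_1\varphi_1\leq\theta_1\varphi_1+c_2\one_K,\qquad P_1\varphi_2\geq\theta_2\varphi_2.
\]
\item[(E4)] For every $x\in K$, $\PP_x(X_n\in K)>0$ for all $n$ large enough.
\end{itemize}

By~(E2), $\theta_2\leq1$ and the numbers $H_n\geq1$ of~\eqref{eq:H} are finite. Assumption~(E) is the conjunction of \Em\ and
\begin{itemize}
\item[(E3)] $H_n\leq c_3$ for all $n\geq 0$ and some constant $c_3$.
\end{itemize}

By~(E4), $\nu P_k(K)>0$ for all large $k$, and by~(E1), $\delta_xP_{k+2n_1}\geq c_1^2\,\nu P_k(K)\,\nu$ for $x\in K$. So there are $n_0\geq1$ and $b\in(0,1]$ such that
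\begin{equation}
\label{eq:b}
\delta_xP_k\geq b\,\nu,\quad\forall x\in K,\ n_0\leq k<2n_0.
\end{equation}
When $n_1=1$, one can take $n_0=1$ and $b=c_1$. We call a constant \emph{structural} if it depends only on $n_0$, $b$, $\theta_1$, $\theta_2$, $c_2$, $\sup_K\varphi_1$ and $\inf_K\varphi_2$.

Our main theorem is proved in Section~\ref{sec:proof}.

\begin{thm}
\label{thm:main}
Assume \Em\ and
\begin{equation}
\tag{H}\label{eq:series}
\sum_{n\geq1}\frac1{H_n}=\infty.
\end{equation}
Then there is a unique quasi-stationary distribution $\qsd$ such that $\qsd(\varphi_1)<\infty$ and $\qsd(\varphi_2)>0$. It satisfies $\qsd(K)>0$, and there are structural constants $C,\kappa>0$ such that
\[
\left\|\Phi_n(\mu)-\qsd\right\|_{TV(\varphi_1)}\leq C\exp\Big(-\kappa\sum_{k=1}^n\frac1{H_k}\Big)\frac{\mu(\varphi_1)}{\mu(\varphi_2)}
\]
for all $n\geq0$ and all probability measures $\mu$ with $\mu(\varphi_1)<\infty$ and $\mu(\varphi_2)>0$.
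\end{thm}

\begin{rem}
Under~(E3), this gives~\cite[Theorem~2.1]{CV23} with $\alpha=e^{-\kappa/c_3}$ and with $C$ independent of $c_3$. The order $1/c_3$ of the gap $1-\alpha$ is optimal (Example~\ref{exa:two}). It was known in the uniform setting of~\cite{CV16}; we are not aware of such a bound under a local minorization. If $H_n=O(n)$, the convergence is at least polynomial.
\end{rem}

The next theorem, proved in Section~\ref{sec:pf-window}, shows that $(H_n)$ cannot tend to infinity slowly, and reduces~(E3) to finitely many inequalities.

\begin{thm}
\label{thm:window}
Assume \Em. There is a structural constant $\Lambda$ with the following properties.
\begin{description}
\item[\textmd{(i)}] Let $h\geq1$. If $H_n\leq h$ for all $n\leq\Lambda h$, then \textup{(E3)} holds with $c_3=\Lambda h^2$, and~\eqref{eq:conv} holds with $\varepsilon_n=\Lambda h\,e^{-n/(\Lambda h)}$.
\item[\textmd{(ii)}] If \textup{(E3)} fails, then $H_n\to\infty$ and $\sum_{n=N+1}^{2N}1/H_n\leq\Lambda$ for every $N\geq1$.
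\end{description}
In particular, \textup{(E3)} holds as soon as $H_n=o(n)$ or $\liminf_nH_n<\infty$.
\end{thm}

We now turn to the converse, proved in Section~\ref{sec:pf-converse}. It makes no assumption on the $\sigma$-field of $E$.

\begin{thm}
\label{thm:converse}
Let $\psi_1:E\to[1,\infty)$ and $\psi_2:E\to[0,1]$ be measurable, and let $\pi$ be a probability measure with $\pi(\psi_1)<\infty$ and $\pi(\psi_2)>0$. Assume that there is a sequence $\varepsilon_n\to0$ such that, for all $n\geq0$ and all probability measures $\mu$ with $\mu(\psi_1)<\infty$ and $\mu(\psi_2)>0$, we have $\mu P_n\neq0$ and
\begin{equation}
\label{eq:conv-psi}
\|\Phi_n(\mu)-\pi\|_{TV(\psi_1)}\leq\varepsilon_n\,\frac{\mu(\psi_1)}{\mu(\psi_2)}.
\end{equation}
Then \Em\ holds for a function $\varphi_1$ such that $\psi_1\leq\varphi_1\leq C\psi_1$ for some constant $C$. If moreover
\begin{equation}
\label{eq:log}
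\liminf_{n\to\infty}\frac1{\log n}\sum_{k=1}^n\varepsilon_k=0,
\end{equation}
for instance if $\varepsilon_n=o(1/n)$, then \textup{(E3)} holds too.
\end{thm}

\begin{rem}
The question in~\cite{CV20} concerns a positive kernel $P$ with $P\psi_1\leq c\psi_1$, a function $\psi_2\leq\psi_1$, and the analogue~(G) of Assumption~(E). Apply Theorem~\ref{thm:converse} to the sub-Markov kernel $f\mapsto P(\psi_1f)/(c\psi_1)$, with the weights $1$ and $\psi_2/\psi_1$. It yields~(E) with a bounded $\varphi_1$, hence~(G) for $P$ with the functions $\psi_1\varphi_1$ and $\psi_1\varphi_2$. The answer is thus positive, up to replacing $\psi_1$ with an equivalent weight.
\end{rem}

Condition~\eqref{eq:series} is the best possible condition on the growth of $(H_n)$, but a given process may satisfy~\eqref{eq:conv} without it (Example~\ref{exa:three}). For recurrent processes, the exact condition is the following uniform version of the strong ratio limit property~\cite{Num79}. It is proved in Section~\ref{sec:pf-ratio}.

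\begin{prop}
\label{prop:ratio}
Assume \Em. Then $\theta_0=\lim_n\PP_\nu(n<\td)^{1/n}$ exists. If $\sum_n\theta_0^{-n}\PP_\nu(n<\td)=\infty$, then~\eqref{eq:conv} holds for some $\qsd$ and some $\varepsilon_n\to0$ if and only if
\begin{equation}
\label{eq:ratio}
\limsup_{n\to\infty}\ \sup_{x\in K}\frac{\PP_x(n+1<\td)}{\PP_x(n<\td)}\leq\theta_0.
\end{equation}
\end{prop}

We have no corresponding characterization when this series converges.

Our last two results, proved in Section~\ref{sec:pf-domain}, describe the domain of attraction. We set $T_K=\inf\{n\geq0:X_n\in K\}$.

\begin{thm}
\label{thm:domain}
Assume \Em\ and that~\eqref{eq:conv} holds with $\varepsilon_n\to0$, which is the case under~\eqref{eq:series}. For any probability measure $\mu$ with $\mu P_n\neq0$ for all $n$, the following are equivalent:
\begin{description}
\item[\textmd{(a)}] $\Phi_n(\mu)(A)\to\qsd(A)$ for every measurable $A\subset E$;
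\item[\textmd{(b)}] $\Phi_n(\mu)\to\qsd$ in total variation;
\item[\textmd{(c)}] $\PP_\mu(T_K\leq n\mid n<\td)\to1$.
\end{description}
\end{thm}

\begin{cor}
\label{cor:endpoint}
Assume \textup{(E)}, let $\theta_0$ be the decay parameter of $\qsd$ and set $s=\log\theta_0/\log\theta_1$. Then $\Phi_n(\mu)\to\qsd$ in total variation whenever $\PP_\mu(T_K<\infty)>0$ and $\mu(\varphi_1^{s})<\infty$.
\end{cor}

Exponents larger than $s$ are covered by~\cite[Corollary~2.5 and Lemma~3.4]{CV23}. Smaller ones are not sufficient (Example~\ref{exa:endpoint}).

\section{Applications and optimality}
\label{sec:examples}

\subsection{Chains that couple slowly}

Let $X$ be obtained by killing a Markov chain $Y$, which survives a step from $x$ with probability $G(x)>0$, and assume \Em. Suppose that, for all $x,x'\in K$, copies $Y$ and $Y'$ started from $x$ and $x'$ can be coupled so that $|\log G(Y_k)-\log G(Y'_k)|\leq r_k$ almost surely for all $k$, where $(r_k)$ is a fixed sequence. Since $\PP_x(n<\td)=\EE\prod_{k<n}G(Y_k)$,
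\[
H_n\leq\exp(r_0+\dots+r_{n-1}).
\]
This bound gives~(E3) directly only when $\sum r_k<\infty$. By Theorem~\ref{thm:window}, the convergence is exponential as soon as $\exp(r_0+\dots+r_n)=o(n)$. By Theorem~\ref{thm:main}, there is convergence as soon as $\sum_n\exp(-r_0-\dots-r_n)=\infty$. This last condition has the same form as Berbee's uniqueness condition for chains with infinite connections~\cite{Ber87}.

\begin{exa}
Let $E=[0,1]$. With probability $1/2$, $Y$ moves from $x$ to $x/(1+x)$; otherwise it is drawn afresh from $\nu$. Assume that $\log G$ is $a$-Lipschitz. Then \Em\ holds with $K=E$ and $\varphi_1=\varphi_2=1$. Using the same coins and draws for both copies gives $r_k=a/(k+1)$, so $H_n\leq(en)^a$ for $n\geq1$. The convergence is therefore exponential if $a<1$, and at least polynomial if $a=1$.
\end{exa}

\subsection{Optimality of the results}

The next three examples are house of cards models~\cite{Kin78}. Let $E$ be a Borel subset of $[0,1]$ containing $0$, let $\nu$ be a probability measure on $E$, let $\gamma\in(0,1]$ and set
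\[
\delta_xP_1=\tfrac12(x\,\delta_x+\gamma\,\nu).
\]
Assumption \Em\ holds with $K=E$, $\varphi_1=\varphi_2=1$, $n_1=1$, $c_1=\theta_2=\gamma/2$, $\theta_1=\gamma/4$ and $c_2=1$. So the structural constants depend only on $\gamma$. Set $u_n=2^n\PP_0(n<\td)$ and $a_k=\gamma\int x^{k-1}\nu(dx)$. Decomposing at the first draw from $\nu$, we get
\[
2^n\PP_x(n<\td)=\sum_{k=0}^nx^ku_{n-k},\qquad u_n=\sum_{k=1}^na_ku_{n-k}\quad(n\geq1).
\]
Hence $H_n=B_n/u_n$, where $B_n=\sum_{k\leq n}x_*^ku_{n-k}$ and $x_*=\sup E$. In particular $1-1/H_n=x_*B_{n-1}/B_n$.

Suppose that $0<x_*\in E$ and $\nu(\{x_*\})=0$. Then $\Phi_n(\delta_0)$ gives no mass to $x_*$, while $\Phi_n(\delta_{x_*})$ gives it mass $x_*^n/B_n$. So any sequence for which~\eqref{eq:conv} holds satisfies
\begin{equation}
\label{eq:lower}
\varepsilon_n\geq\frac{x_*^n}{B_n}=\prod_{k=1}^n\Big(1-\frac1{H_k}\Big).
\end{equation}
This matches the rate in Theorem~\ref{thm:main}, up to the value of $\kappa$.

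\begin{exa}
\label{exa:two}
Take $\gamma=1$, $\nu=\delta_0$ and $E=\{0,1-1/h\}$ with $1<h\leq\infty$. Then $u_n=1$ and $H_n=\sum_{k\leq n}(1-1/h)^k$ increases to $h$. If $h<\infty$, then $c_3=h$ and~\eqref{eq:lower} gives $\varepsilon_n\geq(1-1/c_3)^n/c_3$.

If $h=\infty$, then $H_n=n+1$ and $\Phi_n(\mu)(\{1\})\leq1/(n+1)$ for all $\mu$. So~\eqref{eq:conv} holds with $\qsd=\delta_0$ and $\varepsilon_n=2/(n+1)$. Assumption~(E) fails for every choice of $K,\varphi_1,\varphi_2$. Indeed, it implies that $\theta_0^{-n}\PP_x(n<\td)$ has a finite limit for each $x$~\cite[Theorem~2.2]{CV23}, whereas here $\theta_0=1/2$ and $2^n\PP_1(n<\td)=n+1$. Thus, in Theorem~\ref{thm:window}, the window must have length of order $h$ and $o(n)$ cannot be replaced with $O(n)$. In Theorem~\ref{thm:converse}, $o(1/n)$ cannot be replaced with $O(1/n)$.
\end{exa}

\begin{exa}
Take $E=[0,1]$, $\gamma\in(0,1)$ and $\nu=\mathrm{Beta}(1-\gamma,1+\gamma)$. Then $\sum a_kz^k=1-(1-z)^\gamma$ and $\sum u_nz^n=(1-z)^{-\gamma}$, so that $H_n=1+n/\gamma$. Theorem~\ref{thm:main} gives polynomial convergence to $\qsd=\mathrm{Beta}(1-\gamma,\gamma)$, and by~\eqref{eq:lower} the rate is no faster than $n^{-\gamma}$. Here $\theta_0=1/2$ and $\theta_0^{-n}\PP_0(n<\td)=u_n\to0$, so the process is not $R$-positive.
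\end{exa}

\begin{exa}
We show that the series test is optimal. Let $(h_n)$ be any positive non-decreasing sequence with $\sum1/h_n<\infty$, so that $\sum_j2^j/h_{2^j}<\infty$. Take $E=\{x_j,j\geq0\}$ with $x_j=1-2^{-j}$, and $\nu(\{x_j\})=1/(Zh_{2^j})$, where $Z$ is a normalizing constant. The chain is irreducible and aperiodic. Choose $\gamma$ so small that
\[
\sum_ka_k=\gamma\sum_j2^j\nu(\{x_j\})\leq\frac12.
\]
Then $B_n\leq\sum_ku_k\leq2$. For $j\geq1$ and $2^j\leq n<2^{j+1}$,
\[
u_n\geq a_n\geq\gamma\,\nu(\{x_j\})\,(1-2^{-j})^{2^{j+1}}\geq\frac\gamma{16Zh_n}.
\]
Hence $H_n=O(h_n)$. A quasi-stationary distribution $\pi$ with decay parameter $\theta_0$ would satisfy $(2\theta_0-x_j)\pi(\{x_j\})=\gamma\nu(\{x_j\})>0$ for all $j$. This forces $2\theta_0\geq1$, and then $|\pi|\leq\gamma\sum_j2^j\nu(\{x_j\})\leq1/2$. So there is none.
\end{exa}

\begin{exa}
\label{exa:three}
Let $E=K=\{0,1,2\}$, $\nu=\delta_0$ and $P_1(x,y)=\frac13\one_{y\leq x}$. Then $3^n\PP_x(n<\td)=\binom{n+x}{x}$. Condition~\eqref{eq:series} fails, but Proposition~\ref{prop:ratio} applies with $\theta_0=1/3$ and $\varphi_1=\varphi_2=1$.
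\end{exa}

\begin{exa}
\label{exa:endpoint}
Let $E=\ZZ_+$ and $0<\theta_1<\theta_0<1$. The chain moves from $x\geq1$ to $x-1$. At $0$ it stays with probability $\theta_0$ and is absorbed otherwise. Assumption~(E) holds with $K=\{0\}$, $\varphi_1(x)=\theta_1^{-x}$, $\varphi_2=1$ and $\theta_2=\theta_0$. Given $0<s'<s$, choose $\beta\in(\theta_0,\theta_1^{s'})$ and $\mu(\{x\})=(1-\beta)\beta^x$. Then $\mu(\varphi_1^{s'})<\infty$. However $\PP_\mu(n<T_K\wedge\td)=\beta^{n+1}$ and $\PP_\mu(T_K\leq n<\td)=O(\beta^n)$, so condition~(c) of Theorem~\ref{thm:domain} fails.
\end{exa}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Only \Em\ is assumed in this section, unless otherwise stated.

\subsection{Main steps of the proof}
\label{sec:steps}

We set
\[
\rho=\frac{\theta_1}{\theta_2},\qquad D_0=\frac{c_2}{(\theta_2-\theta_1)\inf_K\varphi_2},\qquad D=1+2D_0+\frac{\sup_K\varphi_1}{\inf_K\varphi_2},
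\]
and we consider the convex cone
\[
\cC=\{m\text{ finite positive measure on }E:\ m(\varphi_1)\leq D\,m(\varphi_2)\}.
\]
It contains all finite positive measures carried by $K$ and is closed for $\|\cdot\|_{TV(\varphi_1)}$. We check in Section~\ref{sec:prelim} that it is stable under $P_1$. On $\cC$, the three masses are comparable:
\begin{equation}
\label{eq:masses}
|m|\leq m(\varphi_1)\leq D\,m(\varphi_2)\leq D\,|m|.
\end{equation}
The key point is a Doeblin condition on $\cC$ whose remainder stays in $\cC$.

\begin{prop}
\label{prop:doeblin}
There are structural constants $\ell\geq1$ and $c\in(0,1]$ such that $mP_\ell-c|m|\nu\in\cC$ for all $m\in\cC$.
\end{prop}

We write $M=P_\ell$ and $mQ=mM-c|m|\nu$. Thus $Q$ is a linear map that preserves $\cC$. For $j\geq1$, let
\[
v_j=c\,|\nu M^{j-1}|,\qquad s_j=\sup\{|mM^j|:m\in\cC,\ |m|=1\},\qquad p_j=\frac{v_j}{s_j}.
\]
By Proposition~\ref{prop:doeblin},
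\begin{equation}
\label{eq:vj}
v_j|m|\leq|mM^j|\leq s_j|m|,\quad\forall m\in\cC,
\end{equation}
so $p_j\in(0,1]$. These numbers are comparable to the inverse Harnack ratios.

\begin{prop}
\label{prop:compare}
There are structural constants $\kappa_0\in(0,1/\ell]$ and $C_0$ such that
\[
\frac{\kappa_0\ell}{H_n}\leq p_j\leq\frac{C_0}{H_n}\quad\text{whenever }(j-1)\ell<n\leq j\ell.
\]
\end{prop}

We define
\[
\Delta_n=\sup_{m,m'\in\cC\setminus\{0\}}\|\Phi_n(m)-\Phi_n(m')\|_{TV(\varphi_1)}.
\]
This sequence is bounded by $2D$, and it is non-increasing because $\cC$ is stable under $P_1$.

\begin{prop}
\label{prop:coupling}
For all $n\geq0$, $\Delta_{n\ell}\leq2D\prod_{j=1}^n(1-p_j)$.
\end{prop}

The last ingredient passes from $\cC$ to general initial laws.

\begin{lem}
\label{lem:transfer}
Assume that $\Delta_n\to0$. Then there is a quasi-stationary distribution $\qsd\in\cC$, with $\qsd(K)>0$ and $\theta_0\geq\theta_2$, such that $\|\Phi_n(m)-\qsd\|_{TV(\varphi_1)}\leq\Delta_n$ for all $m\in\cC\setminus\{0\}$, and~\eqref{eq:conv} holds for some $\varepsilon_n\to0$.

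If in addition $\Delta_n\leq B\exp(-\sum_{k=1}^n\omega_k)$ for all $n$, with $0\leq\omega_k\leq\log(1/\rho)$, then one can take $\varepsilon_n=(3D+B/\rho)\exp(-\sum_{k=1}^n\omega_k)$.
\end{lem}

Let us deduce the theorem. By Proposition~\ref{prop:compare}, $p_j\geq\kappa_0\sum_{(j-1)\ell<k\leq j\ell}1/H_k$. Since $H_k\geq1$ and $\kappa_0\ell\leq1$, Proposition~\ref{prop:coupling} gives
\[
\Delta_n\leq\Delta_{\ell\lfloor n/\ell\rfloor}\leq2eD\exp\Big(-\kappa_0\sum_{k=1}^n\frac1{H_k}\Big).
\]
Under~\eqref{eq:series} this tends to $0$, and Lemma~\ref{lem:transfer} applies with $\omega_k=\kappa/H_k$, where $\kappa=\kappa_0\wedge\log(1/\rho)$. Uniqueness follows by taking a quasi-stationary distribution as $\mu$ in~\eqref{eq:conv}.

\subsection{Preliminary results}
\label{sec:prelim}

Iterating~(E2), we obtain, for all $x\in E$ and $n\geq0$,
\begin{equation}
\label{eq:basic}
\PP_x(n<T_K\wedge\td)\leq\EE_x\big(\varphi_1(X_n)\one_{n<T_K\wedge\td}\big)\leq\theta_1^n\varphi_1(x),\qquad P_n\varphi_2(x)\geq\theta_2^n\varphi_2(x).
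\end{equation}
Write $r(m)=m(\varphi_1)/m(\varphi_2)\geq1$. Since $\one_K\leq\varphi_2/\inf_K\varphi_2$, (E2) gives $r(mP_1)\leq\rho\,r(m)+(1-\rho)D_0$. Hence $\cC$ is stable under $P_1$, and
\begin{equation}
\label{eq:r}
r(mP_n)\leq\rho^nr(m)+D_0.
\end{equation}
Finally, by~\eqref{eq:masses} and~\eqref{eq:basic},
\begin{equation}
\label{eq:surv}
\theta_2^k|m|/D\leq|mP_k|\leq|m|,\quad\forall m\in\cC,\ k\geq0.
\end{equation}

\subsection{Proof of Proposition~\ref{prop:doeblin}}

Let $m\in\cC$ with $|m|=1$. Choose $\ell_0\geq1$ such that $D\rho^{\ell_0}\leq1/2$, and set $\ell=\ell_0+n_0$ and $c=(b\theta_2)^\ell/(2D)$. By~\eqref{eq:basic} and~\eqref{eq:masses},
\[
\PP_m(T_K\leq\ell_0)\geq\theta_2^{\ell_0}m(\varphi_2)-\theta_1^{\ell_0}m(\varphi_1)\geq\frac{\theta_2^{\ell_0}}{2D}.
\]
Every integer $k\in[n_0,\ell]$ is a sum of at most $\ell$ integers of $[n_0,2n_0)$. So~\eqref{eq:b} gives $\delta_xP_k\geq b^\ell\nu$ for $x\in K$. By the Markov property at $T_K$, the measure $m'=mP_\ell-c\nu$ is positive.

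Next, $mP_\ell\varphi_2\geq\theta_2^\ell/D\geq2c$, so $m'(\varphi_2)\geq\frac12mP_\ell\varphi_2$. By~\eqref{eq:r}, $r(mP_\ell)\leq\frac12+D_0\leq D/2$. Therefore
\[
m'(\varphi_1)\leq mP_\ell\varphi_1\leq\frac D2\,mP_\ell\varphi_2\leq D\,m'(\varphi_2).
\]

\subsection{Proof of Proposition~\ref{prop:compare}}

Let $S_n$ and $I_n$ be the numerator and the denominator in~\eqref{eq:H}. Both are non-increasing, and $S_0=1$. Applying~\eqref{eq:surv} to $\delta_xP_{n-k}$ with $x\in K$ gives $S_{n-k}\leq D\theta_2^{-k}S_n$.

Let $m\in\cC$ with $|m|=1$. By~\eqref{eq:basic}, $\PP_m(T_K=k)\leq D\theta_1^{k-1}$ for $k\geq1$. Decomposing according to the value of $T_K$, we get
\begin{equation}
\label{eq:upper}
|mP_n|\leq D\theta_1^n+S_n+\sum_{k=1}^nD\theta_1^{k-1}S_{n-k}\leq C_1S_n,\qquad C_1=D^2+1+\frac{D^2}{\theta_2-\theta_1}.
\end{equation}
Now let $(j-1)\ell<n\leq j\ell$. Then $s_j\leq C_1S_{j\ell}\leq C_1S_n$ and $v_j\geq cI_{(j-1)\ell}\geq cI_n$. This gives the lower bound, with $\kappa_0=c/(C_1\ell)$. Moreover $S_n\leq D\theta_2^{-\ell}S_{j\ell}\leq D\theta_2^{-\ell}s_j$, and $I_n\geq I_{j\ell}\geq v_j$ by~\eqref{eq:vj}. This gives the upper bound, with $C_0=D\theta_2^{-\ell}$.

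\subsection{Proof of Proposition~\ref{prop:coupling}}

Fix $n$ and set $d_t=\prod_{j=n-t+1}^n(1-p_j)$ for $0\leq t\leq n$. Given $m\in\cC\setminus\{0\}$, define $m_0=m/|mM^n|$ and
\[
m_{t+1}=m_tM-\frac{c\,d_t}{s_{n-t}}\,\nu,\quad0\leq t<n.
\]
We claim that $m_t\in\cC$ and $|m_tM^{n-t}|=d_t$. This holds for $t=0$. If it holds for some $t<n$, then $|m_t|\geq d_t/s_{n-t}$ by~\eqref{eq:vj}, so
\[
m_{t+1}=m_tQ+c\Big(|m_t|-\frac{d_t}{s_{n-t}}\Big)\nu\in\cC.
\]
In addition, $|m_{t+1}M^{n-t-1}|=d_t-d_tv_{n-t}/s_{n-t}=d_{t+1}$. The claim follows.

By construction,
\[
\Phi_{n\ell}(m)=m_0M^n=m_n+\sum_{t<n}\frac{c\,d_t}{s_{n-t}}\,\nu M^{n-t-1}.
\]
The sum does not depend on $m$, and $m_n(\varphi_1)\leq D|m_n|=Dd_n$. Hence $\Delta_{n\ell}\leq2Dd_n$.

\subsection{Proof of Lemma~\ref{lem:transfer}}

Since $\Phi_{n+k}(\nu)=\Phi_n(\nu P_k)$, the sequence $(\Phi_n(\nu))$ is Cauchy for $\|\cdot\|_{TV(\varphi_1)}$. Its limit $\qsd$ is a probability measure in $\cC$. As $|\qsd P_1|>0$, the map $\Phi_1$ is continuous at $\qsd$ in total variation, so $\qsd$ is quasi-stationary. Integrating $P_1\varphi_2\geq\theta_2\varphi_2$ gives $\theta_0\geq\theta_2$, and $\qsd M\geq c\nu$ gives $\qsd(K)>0$. The bound on $\cC$ follows by taking $m'=\qsd$ in the definition of $\Delta_n$.

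Let $\mu$ be a probability measure with $r:=r(\mu)<\infty$, and let $t\geq0$ be the smallest integer such that $\rho^tr\leq1$. Then $\rho^{-t}\leq r/\rho$, and $\mu P_t\in\cC\setminus\{0\}$ by~\eqref{eq:r}. If $n<t$, then $\rho^nr>1$ and $\Phi_n(\mu)(\varphi_1)\leq\rho^nr+D_0$. Since $\qsd(\varphi_1)\leq D$, we obtain
\[
\|\Phi_n(\mu)-\qsd\|_{TV(\varphi_1)}\leq
\begin{cases}
\Delta_{n-t}&\text{if }n\geq t,\\
3D\rho^nr&\text{if }n<t.
\end{cases}
\]
If $t>n/2$, then $\rho^{n/2-1}r\geq1$. So~\eqref{eq:conv} holds with $\varepsilon_n=\Delta_{\lceil n/2\rceil}+3D\rho^{n/2-1}$. Under the additional assumption, $\rho^n\leq\exp(-\sum_{k\leq n}\omega_k)$ and $\Delta_{n-t}\leq B\rho^{-t}\exp(-\sum_{k\leq n}\omega_k)$, which gives the last assertion.

\section{Proof of the other results of Section~\ref{sec:main}}
\label{sec:other}

\subsection{A renewal equation}
\label{sec:renewal}

We assume \Em\ and keep the notation of Section~\ref{sec:steps}. By~\eqref{eq:vj}, $v_{i+j}\geq v_iv_j$. So $\lambda=\lim_jv_j^{1/j}=\sup_jv_j^{1/j}$ exists in $(0,1]$. We normalize by setting
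\[
\bar M=M/\lambda,\qquad\bar Q=Q/\lambda,\qquad\bar\nu=c\nu/\lambda,
\]
so that $m\bar M=m\bar Q+|m|\bar\nu$. Let $u_0=1$ and $u_n=\lambda^{-n}v_n=|\bar\nu\bar M^{n-1}|$ for $n\geq1$. Then $u_n\leq1$ and $u_n^{1/n}\to1$. For $m\in\cC$, let $q_k(m)=|m\bar Q^k|\leq\lambda^{-k}|m|$. By induction on $n$,
\[
m\bar M^n=m\bar Q^n+\sum_{k<n}q_k(m)\,\bar\nu\bar M^{n-1-k}.
\]
Taking masses, and setting $p_0=1$, we get
\begin{equation}
\label{eq:renewal}
\sum_{k=0}^nq_k(m)u_{n-k}=|m\bar M^n|\leq\frac{u_n}{p_n}|m|.
\end{equation}
For $m=\bar\nu$, the equality yields $u_n=\sum_{k=1}^na_ku_{n-k}$ for $n\geq1$, with $a_k=q_{k-1}(\bar\nu)$. Thus $\sum u_nz^n=(1-\sum a_kz^k)^{-1}$ for $0<z<1$. It follows that $\sum a_k\leq1$, with equality if and only if $\sum u_n=\infty$.

So $u_n$ is the probability of a renewal at time $n$ in a possibly terminating renewal process. Let $U_n=\sum_{k\leq n}u_k$. The mean number of renewals among any $J+1$ consecutive times is at most $U_J$, hence
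\begin{equation}
\label{eq:subadd}
U_{2J+1}\leq2U_J.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:window}}
\label{sec:pf-window}

We set
\[
g(m)=\sum_{k\geq0}q_k(m),\qquad\Gamma=\sup\{g(m):m\in\cC,\ |m|=1\}\in[1,\infty].
\]
The map $g$ is additive and positively homogeneous on $\cC$. The first lemma bounds it using finitely many terms. The second one shows that a bound on it gives a spectral gap.

\begin{lem}
\label{lem:average}
Let $w_0,\dots,w_n\geq0$ have sum $1$, and let $\beta<1$. If $\sum_{k\leq n}w_kq_k(m)\leq\beta|m|$ for all $m\in\cC$, then $g(m)\leq(1-\beta)^{-1}\sum_{k<n}q_k(m)$ for all $m\in\cC$. In particular $\Gamma<\infty$.
\end{lem}

\begin{proof}
Apply the hypothesis to $m\bar Q^j$ and sum over $0\leq j\leq J$. With $g_J=\sum_{j\leq J}q_j(m)$, we get
\[
\beta g_J\geq\sum_{k\leq n}w_k\sum_{j\leq J}q_{j+k}(m)\geq g_J-\sum_{j<n}q_j(m).
\]
It remains to let $J\to\infty$.
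\end{proof}

\begin{lem}
\label{lem:gap}
If $\Gamma<\infty$, then $p_n\geq\Gamma^{-2}$ and $\Delta_{n\ell}\leq4D^2\Gamma e^{-n/\Gamma}$ for all $n$.
\end{lem}

\begin{proof}
On $\cC$ we have $|m|\leq g(m)\leq\Gamma|m|$, and so $g(m\bar Q)=g(m)-|m|\leq(1-1/\Gamma)g(m)$. Hence $(a_k)$ decays geometrically. If we had $\sum a_k<1$, there would be $z>1$ with $\sum a_kz^k\leq1$. The renewal equation would then give $u_nz^n\leq1$ by induction, contradicting $u_n^{1/n}\to1$. Therefore $g(\bar\nu)=\sum a_k=1$, and
\[
g(m\bar M)=g(m\bar Q)+|m|g(\bar\nu)=g(m).
\]
It follows that
\begin{equation}
\label{eq:two-sided}
g(m)/\Gamma\leq|m\bar M^n|\leq g(m)\leq\Gamma|m|.
\end{equation}
Thus $u_n\geq1/\Gamma$ and $\lambda^{-n}s_n\leq\Gamma$, which gives $p_n\geq\Gamma^{-2}$.

Next, for $m\in\cC$, the measure
\[
m\bar M-\frac{g(m)}\Gamma\,\bar\nu=m\bar Q+\Big(|m|-\frac{g(m)}\Gamma\Big)\bar\nu
\]
belongs to $\cC$, and its image under $g$ is $(1-1/\Gamma)g(m)$. Iterating, we see that if $g(m)=1$, then $m\bar M^n$ is the sum of a measure independent of $m$ and of an element of $\cC$ with mass at most $(1-1/\Gamma)^n$. So, if $g(m)=g(m')=1$, the measures $\xi=m\bar M^n$ and $\xi'=m'\bar M^n$ satisfy $\|\xi-\xi'\|_{TV(\varphi_1)}\leq2De^{-n/\Gamma}$. By~\eqref{eq:masses} and~\eqref{eq:two-sided},
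\[
\Big\|\frac\xi{|\xi|}-\frac{\xi'}{|\xi'|}\Big\|_{TV(\varphi_1)}\leq\frac{1+D}{|\xi|}\,\|\xi-\xi'\|_{TV(\varphi_1)}\leq4D^2\Gamma e^{-n/\Gamma}.\qedhere
\]
\end{proof}

\noindent\textit{Proof of (i).} Let $y=h/\kappa_0\geq1$ and $J=\lfloor4y\rfloor$. If $\Lambda\geq8\ell/\kappa_0$, then $2J\ell\leq\Lambda h$, so Proposition~\ref{prop:compare} gives $p_n\geq1/y$ for all $n\leq2J$. Summing~\eqref{eq:renewal} over $n\leq2J$ and using~\eqref{eq:subadd}, we obtain
\[
U_J\sum_{k\leq J}q_k(m)\leq\sum_{k\leq2J}q_k(m)U_{2J-k}\leq yU_{2J}|m|\leq2yU_J|m|.
\]
Thus $\sum_{k\leq J}q_k(m)\leq2y|m|$. Lemma~\ref{lem:average} applies with uniform weights on $\{0,\dots,J\}$ and $\beta=1/2$, and gives $\Gamma\leq4y$. By Lemma~\ref{lem:gap} and Proposition~\ref{prop:compare}, for all $n$,
\[
H_n\leq16C_0y^2,\qquad\Delta_n\leq16eD^2y\,e^{-n/(4y\ell)}.
\]
For a large enough structural $\Lambda$, Lemma~\ref{lem:transfer} applies with $\omega_k=1/(\Lambda h)$, and (i) follows.

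\medskip\noindent\textit{Proof of (ii).} If~(E3) fails, then $\Gamma=\infty$ by Lemma~\ref{lem:gap} and Proposition~\ref{prop:compare}. By~\eqref{eq:renewal}, the weights $w_k=u_{n-k}/U_n$ satisfy $\sum_kw_kq_k(m)\leq\frac{u_n}{p_nU_n}|m|$. So Lemma~\ref{lem:average} forces
\[
p_n\leq\frac{u_n}{U_n},\quad\forall n\geq1.
\]
Either $U_n\to\infty$ or $u_n\to0$. In both cases $p_n\to0$, and so $H_n\to\infty$. Finally, with $J=\lfloor N/\ell\rfloor$, Proposition~\ref{prop:compare} and~\eqref{eq:subadd} give
\[
\kappa_0\sum_{n=N+1}^{2N}\frac1{H_n}\leq\sum_{j=J+1}^{2J+2}p_j\leq\frac{U_{2J+1}-U_J}{U_J}+1\leq2.
\]

\subsection{Proof of Theorem~\ref{thm:converse}}
\label{sec:pf-converse}

\noindent\textit{Step 1. A linear estimate.}
We have $\Phi_n(\pi)\to\pi$ and $|\pi P_1|>0$. So $\pi$ is quasi-stationary, with decay parameter $\theta_0>0$. Set $\hat P_n=\theta_0^{-n}P_n$ and $\eta_n=\hat P_n\one_E\leq\theta_0^{-n}$. Given $x\in E$, we apply~\eqref{eq:conv-psi} to the probability measure $\mu$ proportional to $\pi+\delta_x/\psi_1(x)$. It satisfies $\mu(\psi_1)/\mu(\psi_2)\leq B:=(\pi(\psi_1)+1)/\pi(\psi_2)$. Since $\pi\hat P_n=\pi$, we obtain
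\begin{equation}
\label{eq:linear}
\|\delta_x\hat P_n-\eta_n(x)\pi\|_{TV(\psi_1)}\leq B\varepsilon_n\big(\psi_1(x)+\eta_n(x)\big),\quad\forall x\in E.
\end{equation}
In particular, $\hat P_n\psi_1/\psi_1$ is bounded for each $n$.

Let $L=4(\pi(\psi_1)+1)$. Choose $R$ such that the set $Y=\{\psi_1\leq R\psi_2\}$ has mass $y:=\pi(Y)>0$. We then fix $N\geq1$ so large that
\begin{equation}
\label{eq:N}
B\varepsilon_N(L+1)\leq y/4\quad\text{and}\quad R\varepsilon_N<y/4.
\end{equation}

\medskip\noindent\textit{Step 2. The function $\varphi_1$.}
Following the construction in~\cite[Theorem~2.2]{CV20}, we set $\zeta=2^{-1/N}$ and $\varphi_1=\sum_{k<N}\zeta^{-k}\hat P_k\psi_1$. Then $\psi_1\leq\varphi_1\leq C\psi_1$ for some $C$. By~\eqref{eq:linear} and since $B\varepsilon_N\leq1/4$,
\[
\hat P_1\varphi_1=\zeta\big(\varphi_1+2\hat P_N\psi_1-\psi_1\big)\leq\zeta\varphi_1+\frac\zeta2(L\eta_N-\psi_1).
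\]
Let $K=\{\psi_1\leq L\eta_N\}$. Since $\eta_N$ is bounded, $\varphi_1$ is bounded on $K$, and $P_1\varphi_1\leq\theta_1\varphi_1+c_2\one_K$ with $\theta_1=\zeta\theta_0<\theta_0$ and some constant $c_2$. Integrating with respect to $\pi$ shows that $\pi(K)>0$. Moreover, by~\eqref{eq:linear} and~\eqref{eq:N},
\begin{equation}
\label{eq:onK}
|\delta_xP_N|\geq\theta_0^N/L\quad\text{and}\quad\|\Phi_N(\delta_x)-\pi\|_{TV}\leq y/4,\quad\forall x\in K.
\end{equation}

\medskip\noindent\textit{Step 3. A minorization on $K$.}
We adapt the classical two-step construction of small sets (see~\cite[Chapter~2]{Num84}). On $Y\times E$, consider the measures
\[
\Pi(dw,dz)=\pi(dw)\,\Phi_N(\delta_w)(dz),\qquad\Pi_0(dw,dz)=\pi(dw)\,\pi(dz).
\]
By~\eqref{eq:conv-psi}, $\|\Pi-\Pi_0\|_{TV}\leq R\varepsilon_Ny<y^2/4$. The density $f$ of $\Pi\wedge\Pi_0$ with respect to $\Pi_0$ therefore takes values in $[0,1]$ and satisfies $\Pi_0(1-f)<y^2/4$. By Markov's inequality, the set
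\[
Z=\Big\{z\in Y:\int_Y(1-f(w,z))\,\pi(dw)\leq y/4\Big\}
\]
has $\pi(Z)>0$. Since $|\delta_wP_N|>0$ on $Y$, there is $t>0$ such that $Y'=\{w\in Y:|\delta_wP_N|\geq t\}$ has $\pi(Y')\geq3y/4$.

Fix $x\in K$. By~\eqref{eq:onK}, $\Phi_N(\delta_x)\geq f_x\pi$ for a function $f_x$ with values in $[0,1]$ and $\pi(1-f_x)\leq y/4$. For measurable $A\subset Z$, using $f_xf\geq1-(1-f_x)-(1-f)$, we get
\[
\delta_xP_{2N}(A)\geq\frac{\theta_0^Nt}L\int_A\pi(dz)\int_{Y'}f_x(w)f(w,z)\,\pi(dw)\geq\frac{\theta_0^Nt}L\,\frac y4\,\pi(A).
\]
So there is $c'>0$ such that, with $\pi_Z=\pi(\cdot\mid Z)$,
\begin{equation}
\label{eq:minor}
\delta_xP_{2N}\geq c'\pi_Z,\quad\forall x\in K.
\end{equation}

\medskip\noindent\textit{Step 4. End of the proof of \Em.}
Since $Z\subset Y$, we have $\pi_Z(\psi_2)>0$ and $\pi_Z(\psi_1)<\infty$, so $\Phi_k(\pi_Z)\to\pi$. Hence $|\pi_ZP_{k+1}|/|\pi_ZP_k|\to\theta_0$ and $\Phi_k(\pi_Z)(K)\to\pi(K)>0$. With~\eqref{eq:minor}, this gives~(E1), the measure $\nu$ being the normalized restriction of $\pi_ZP_k$ to $K$ for a large $k$. It also gives
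\[
\liminf_{k\to\infty}\Big(\inf_{x\in K}\PP_x(X_k\in K)\Big)^{1/k}\geq\theta_0,
\]
and hence~(E4). Fix $\theta_2\in(\theta_1,\theta_0)$ and $j\geq1$ such that $\theta_2^{-j}P_j\one_K\geq\one_K$. As in~\cite[Lemma~3.1]{CV23}, a small multiple $\varphi_2$ of $\sum_{k<j}\theta_2^{-k}P_k\one_K$ satisfies $\varphi_2\leq1$, $\inf_K\varphi_2>0$ and $P_1\varphi_2\geq\theta_2\varphi_2$. This proves \Em.

\medskip\noindent\textit{Step 5. Proof of (E3).}
By~\eqref{eq:linear} and~\eqref{eq:minor}, $P_{2N}\psi_1/P_{2N}\psi_2$ is bounded on $K$ by some constant $B'$. Applying~\eqref{eq:conv-psi} to $\Phi_{2N}(\delta_x)$ and to the test function $P_1\one_E$, we get
\[
\left|\frac{\PP_x(n+1<\td)}{\PP_x(n<\td)}-\theta_0\right|\leq B'\varepsilon_{n-2N},\quad\forall x\in K,\ n\geq2N.
\]
Hence there is a constant $C'$ such that $H_{n+1}\leq H_n\exp(C'\varepsilon_{n-2N})$ for all large $n$. Up to increasing $C'$, it follows that $\max_{k\leq n}H_k\leq C'\exp(C'\sum_{k=1}^n\varepsilon_k)$ for all $n$. Under~\eqref{eq:log}, this is at most $\sqrt n$ for some $n\geq\Lambda^2$. Theorem~\ref{thm:window}(i) with $h=\sqrt n$ then gives~(E3).

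\subsection{Proof of Proposition~\ref{prop:ratio}}
\label{sec:pf-ratio}

We use the notation of Section~\ref{sec:renewal}. Since $\PP_\nu(n<\td)$ is non-increasing, $\theta_0$ exists and equals $\lambda^{1/\ell}$. The divergence assumption means that $\sum u_n=\infty$, that is, $\sum a_k=1$.

If~\eqref{eq:conv} holds with $\varepsilon_n\to0$, then the ratio in~\eqref{eq:ratio}, which equals $\Phi_n(\delta_x)(P_1\one_E)$, converges to $\qsd(P_1\one_E)$ uniformly on $K$. The same argument starting from $\nu$ shows that this limit is $\theta_0$.

Conversely, assume~\eqref{eq:ratio}. The measure $\pi=\sum_{k\geq0}\bar\nu\bar Q^k$ belongs to $\cC$ and has mass $\sum a_k=1$. Fix $L\geq1$ and let $\pi_L$ be the sum of its first $L$ terms. By induction on $L$,
\[
m\bar M^L=m\bar Q^L+\sum_{k<L}|m\bar M^{L-1-k}|\,\bar\nu\bar Q^k,\quad\forall m\in\cC.
\]
Take $m=\delta_xP_{n-L\ell}$ with $x\in K$. For $n$ large, uniformly in $x$, \eqref{eq:ratio} gives $|m\bar M^{L-1-k}|\geq(1-1/L)|m\bar M^L|$ for all $k<L$. So $\Phi_n(\delta_x)-(1-1/L)\pi_L$ and $\pi-(1-1/L)\pi_L$ both belong to $\cC$. Their common mass tends to $0$ as $L\to\infty$. By~\eqref{eq:masses},
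\[
\sigma_n:=\sup_{x\in K}\|\Phi_n(\delta_x)-\pi\|_{TV(\varphi_1)}\xrightarrow[n\to\infty]{}0.
\]

Now let $m\in\cC$ with $|m|=1$, and split $mP_n$ according to whether $T_K\leq n-L$ or not. The first part is a mixture of measures $\delta_xP_k$ with $x\in K$ and $k\geq L$. By~\eqref{eq:basic} and~(E2), the integral of $\varphi_1$ against the second part is at most $D\theta_1^{n-L}(\theta_1+c_2)^L$, whereas $|mP_n|\geq\theta_2^n/D$. Hence $\limsup_n\Delta_n\leq2\sup_{k\geq L}\sigma_k$. Since $L$ is arbitrary, $\Delta_n\to0$ and Lemma~\ref{lem:transfer} applies.

\subsection{Proof of Theorem~\ref{thm:domain} and Corollary~\ref{cor:endpoint}}
\label{sec:pf-domain}

By~\eqref{eq:conv}, $\Delta_n\leq2D\varepsilon_n\to0$. So $\qsd$ is the measure given by Lemma~\ref{lem:transfer}. Clearly (b) implies (a).

Assume (a), fix $L\geq1$ and let $f_L(x)=\PP_x(L<T_K\wedge\td)$. The convergence in (a) extends to bounded measurable functions. By the Markov property at time $n$ and~\eqref{eq:basic},
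\[
\PP_\mu(T_K>n+L\mid n+L<\td)\leq\frac{\Phi_n(\mu)(f_L)}{\Phi_n(\mu)(P_L\one_E)}\xrightarrow[n\to\infty]{}\frac{\qsd(f_L)}{\theta_0^L}\leq D\rho^L.
\]
Since $L$ is arbitrary, (c) follows.

Assume (c). Write $\Phi_n(\mu)=m_n+m'_n$, where $m_n=\PP_\mu(X_n\in\cdot,\ T_K\leq n\mid n<\td)$. Then $|m'_n|\to0$. The measure $m_n$ is a sum of measures $\xi_kP_{n-k}$ with $\xi_k$ carried by $K$, so $m_n\in\cC$. By~\eqref{eq:surv} and Lemma~\ref{lem:transfer}, for fixed $L$ and large $n$,
\[
\|\Phi_{n+L}(\mu)-\qsd\|_{TV}\leq\frac{2|m'_nP_L|}{|m_nP_L|}+\|\Phi_L(m_n)-\qsd\|_{TV}\leq\frac{2D\,|m'_n|}{\theta_2^L(1-|m'_n|)}+\Delta_L.
\]
Letting $n$ and then $L$ tend to infinity gives (b). This proves Theorem~\ref{thm:domain}.

\medskip
We finally prove Corollary~\ref{cor:endpoint}. Since $\theta_1<\theta_0\leq1$, we have $s\in[0,1)$. Applying~\eqref{eq:upper} to $\qsd$ and using~(E3), we get $\theta_0^n\leq C_1c_3I_n$. Choose $k$ such that $\PP_\mu(T_K=k)>0$. For $n\geq k$,
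\[
\PP_\mu(n<\td)\geq\PP_\mu(T_K=k)\,I_n\geq\frac{\PP_\mu(T_K=k)}{C_1c_3}\,\theta_0^n.
\]
On the other hand, by~\eqref{eq:basic} and since $\theta_1^s=\theta_0$,
\[
\theta_0^{-n}\PP_x(n<T_K\wedge\td)\leq\theta_0^{-n}\min\{1,\theta_1^n\varphi_1(x)\}\leq\varphi_1(x)^s.
\]
The middle term tends to $0$ for each $x$. By dominated convergence, $\PP_\mu(n<T_K\wedge\td)=o(\theta_0^n)$. Hence condition~(c) of Theorem~\ref{thm:domain} holds.

\end{document}
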